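\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tsp{{\cal M}}
\def\Aut{{\rm Aut}}
\def\tr{{\rm tr}}
\def\bra{\langle}
\def\ket{\rangle}

\begin{document}

\title{\bf An Exact Sum over Folds in 2D String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum over folded maps from a 2D world-sheet to a planar target space, with no bound on the genus, the number of sheets, or the number of folds, cusps and crossings. The folds are polygonal, and for a three-parameter family of couplings the partition function is obtained in closed form. The theory has a Euclidean invariant infinite volume limit, whose tachyon two-point function is determined. For a fixed fold configuration on a closed target of any genus, and for arbitrary couplings, we evaluate the Feynman rules of Ganor, Sonnenschein and Yankielowicz in terms of Young diagrams. Their fold matrix is diagonalized with all spiral points included. The same formula shows that, up to $\Omega$-points, a fold is a projected adjoint Wilson line of $U(N)$ Yang-Mills theory.
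\end{abstract}

\section{Introduction}

The subject of this paper is the sum over maps with folds in the Nambu-Goto (NG) string with a two dimensional target space. If folds are forbidden, the maps are branched covers and can be counted with symmetric group characters. This underlies the string description of 2D Yang-Mills theory ($YM_2$) found by Gross and Taylor \cite{GT}. If folds are allowed, the string acquires local degrees of freedom and the sum becomes much harder.

Ganor, Sonnenschein and Yankielowicz \cite{GSY} attacked this sum with a transfer matrix along the fold and a set of Feynman rules. They left three problems open.
(i) The rules are unevaluated sums over permutations, and the fold matrix was diagonalized only in the absence of spiral points.
(ii) The sum over the positions of the folds was treated only on a lattice, for maps with at most one sheet of each orientation. Such maps have neither cusps nor crossing folds.
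(iii) A fold resembles an adjoint particle, but a ghost term, the coupling at a cusp and the quartic vertices were unexplained.

Most later work has aimed at removing the folds, by localization \cite{CMR,Horava,AKS} or by cancellation \cite{Paw}. The lattice model of Weingarten \cite{Wein} keeps them, but as far as we know it is unsolved in two dimensions. The exact folding entropy of Di Francesco and Guitter \cite{DG} refers to a single sheet with a fixed intrinsic geometry. We know of no earlier exact sum over the shapes of the folds in which the genus and the number of sheets are both unrestricted.

Our main result is such a sum. The target $\tsp$ is a convex polygon, and the folds are polygonal curves in the continuum with fugacity $\rho$ per segment. For every string coupling $\lambda$ and winding number $d$, and with the measure and couplings of section (3), we find
\begin{equation}
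Z=I_d(2/\lambda)\,\exp\Big(\frac{\pi\rho^2}{4}|\tsp|+\frac{\rho}{2\lambda}|\partial\tsp|\Big).
\label{main}
\end{equation}
Here $I_d$ is the modified Bessel function, and $|\tsp|$, $|\partial\tsp|$ are the area and the perimeter. All the terms of the sum are positive and it converges. We also solve problems (i) and (iii), for arbitrary couplings and a closed target of any genus.

The method behind (\ref{main}) is due to Arak and Surgailis \cite{AS}, who solved random polygonal colourings of the plane by viewing their edges as trajectories of particles. The new element is that the colours are replaced by a glued world-sheet. The gluing decides the outcome of each collision, and the rates of the process combine into the Euler number of the world-sheet.

Our formula for a fixed configuration is a state sum of the kind proposed for Wilson loops by Witten \cite{Witten}. For fundamental $U(N)$ loops this was recently made explicit by L\'evy \cite{Levy}, and Dahlqvist \cite{Dahl} has combined it with traceless tensors. On the symmetric group side the closest works are Ramgoolam's rules for chiral Wilson loops \cite{Ram} and Khovanov's diagrams for induction and restriction \cite{Khov}. None of these works counts folded maps. The classification of maps with given folds and cusps goes back to \cite{FT}.

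Section (2) describes folded maps combinatorially, and section (3) defines the measure. In section (4) we compute the contribution of a fixed fold configuration. Section (5), which does not depend on section (4), contains the derivation of (\ref{main}) and of the tachyon correlator. Section (6) gives the relation to $YM_2$, and section (7) states what remains open. Appendix A proves a finiteness property used in section (5). Appendix B checks (\ref{main}) by direct enumeration.

\section{Folded maps as seen from the target space}

Let $X:\Sigma\to\tsp$ be a map of compact oriented surfaces. The world-sheet $\Sigma$ need not be connected. The image of the folds is a finite graph $\Gamma$, which divides $\tsp$ into regions. Over a region with {\em cover numbers} $(n,m)$ there are $n$ sheets of orientation $(+)$ and $m$ of orientation $(-)$. Each arc of $\Gamma$ has a {\em lower} side $(n,m)$ and an {\em upper} side $(n+1,m+1)$, and the two extra sheets are joined along the arc. The winding number is $d=n-m$.

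A vertex has {\em order} $k$ if a small circle around it crosses $k$ arcs upwards and then $k$ arcs downwards. We allow all $k\ge0$. A vertex of order $0$ is a marked point inside a region.

Two maps are identified if they differ by an orientation preserving homeomorphism of the world-sheets, and each class has weight $1/|\Aut X|$. An automorphism cannot exchange the two sheets of a fold, since their orientations differ. It is therefore the identity on every component of $\Sigma$ that contains a fold. Our convention thus differs from counting each class once, as in \cite{GSY}, only for components without folds, where it agrees with \cite{GT}.

Put $G_{n,m}=S_n\times S_m$, with the standard inclusion $G_{n,m}\subset G_{n+1,m+1}$. Add auxiliary edges and vertices so that $\tsp$ is cut into polygonal faces $f$, and label the sheets over each face. An edge $e$ has a lower face $e_-$ and an upper face $e_+$, chosen arbitrarily if $e$ is auxiliary. The gluing along $e$ is an element $g_e\in G_{e_+}$. Sheet $i$ of $e_-$ continues into sheet $g_e(i)$ of $e_+$, and on a fold the two remaining sheets are joined. Isomorphisms of maps are relabelings, so
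\begin{equation}
\sum_X\frac{1}{|\Aut X|}=\prod_f\frac1{|G_f|}\sum_{\{g_e\}} .
\label{glue}
\end{equation}

\subsection{Singular Points and the Euler Number}

Let $v$ be a vertex of order $k$ whose lowest face has cover numbers $(n,m)$. Let $u$ and $u'$ be the products of the gluings from the lowest face to the highest one, counterclockwise and clockwise respectively. The form of $X$ near $v$ is determined by the monodromy
$$h_v=u'^{-1}u\in G_{n+k,m+k},$$
up to conjugation by $G_{n,m}$. Define the defect $b(h_v)=n+m+k-\#X^{-1}(v)$. The points considered in \cite{GSY} are the following.
\begin{enumerate}
\item {\em Order 0.} A regular point has $h=1$ and $b=0$. At a simple branch point $h$ is a transposition and $b=1$.
\item {\em Order 1.} A plain point of a fold has $h=1$ and $b=0$. A spiral point of type $(r,\bar r)$ has
$$h=(n+1,i_1,\dots,i_r)\times(m+1,j_1,\dots,j_{\bar r}),\qquad b=r+\bar r .$$
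The types $(1,0)$ and $(0,1)$ are the {\em cusps}. At a cusp one sheet of the fold is exchanged with one of the $n+m$ other sheets.
\item {\em Order 2.} Let $\sigma=(n+1,n+2)$ and $\bar\sigma=(m+1,m+2)$. At a {\em crossing} one fold passes over the other, $h=\sigma\bar\sigma$ and $b=0$. At a quartic point $h=\sigma$ or $\bar\sigma$, and $b=1$.
\end{enumerate}

Suppose that $\tsp$ is closed. Assign each cell of $\tsp$ to the region that contains its highest adjacent face, and let $\hat\chi(F)$ be the number of faces, minus edges, plus vertices assigned to the region $F$. Then $\sum_F\hat\chi(F)=\chi(\tsp)$ and
\begin{equation}
\hat\chi(F)=\chi(F)-\tfrac12 s_F ,
\label{chihat}
\end{equation}
where $s_F$ counts the corners of $F$ that are neither highest nor lowest at their vertex. Indeed, the interior cells give $\chi(F)$. The fold edges assigned to $F$ have two ends at each highest corner of $F$, and one end at each of the $s_F$ corners.

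Now count the cells of $\Sigma$. If the highest face adjacent to a cell has $a$ sheets, then the cell has $a$ preimages if it is a face or an auxiliary edge, $a-1$ if it is a fold edge, and $a-k-b$ if it is a vertex. The number of fold edges is the sum of the orders $k$. Hence
\begin{equation}
\chi(\Sigma)=\sum_F\hat\chi(F)(n_F+m_F)-\sum_v b(h_v).
\label{euler}
\end{equation}

\section{A measure on polygonal folds}

As stressed in \cite{GSY}, the NG action does not fix the measure on the positions of the folds or the weights of the singular points. We now choose them. The choice does not involve world-sheet coordinates and is invariant under Euclidean motions of the target.

Let $\tsp$ be a convex polygon in the plane. A line $\ell$ with a chosen upper side is given by $y\cdot\nu=z$, where $\nu=(\cos\phi,\sin\phi)$ points to the upper side. We use the invariant measure
$$d\ell=\tfrac12\,dz\,d\phi,\qquad z\in\mathbb R,\quad 0\le\phi<2\pi .$$
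A {\em polygonal map} on the lines $\ell_1,\dots,\ell_K$ is a folded map with the following properties.
\begin{enumerate}
\item $\Gamma$ consists of one segment on each line, with the same upper side as the line.
\item Each end of a segment lies on $\partial\tsp$ or is a {\em corner}. A corner is a common end of two segments, and the wedge of angle less than $\pi$ is the upper side of both. It is either a plain point or a cusp.
\item Segments meet elsewhere only at crossings. There may be $q\ge0$ further cusps inside the segments. There are no other singular points.
\end{enumerate}
No condition is imposed on $\partial\tsp$. Only the generic singularities occur, namely folds, cusps and crossings. All genera occur. For example, a closed fold with $2g+2$ cusps over a single sheet adds $g$ handles to that sheet.

Let $c_0(X)$ be the number of plain corners. At fixed winding number $d$ we define
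\begin{equation}
Z=\sum_{K,q\ge0}\frac{\rho^K\eta^q}{K!\,q!}\int d\ell_1\cdots d\ell_K\sum_\Gamma\int_\Gamma ds_1\cdots ds_q
\sum_X\frac{\lambda^{c_0(X)-\chi(\Sigma)}}{|\Aut X|}\,e^{-S[X]},
\label{Zdef}
\end{equation}
where the $s_i$ are the positions of the cusps inside the segments, and
\begin{equation}
S[X]=\mu\int_\tsp(n+m)\,d^2y+\int_\Gamma\big(M+\gamma(n+m)\big)ds+M\oint_{\partial\tsp}nm\,ds .
\label{action}
\end{equation}
On $\Gamma$ the cover numbers are those of the lower side. The first term is the NG action, and $M$ is the mass of the fold. The $\gamma$-term is a contact interaction between a fold and the other sheets at the same point. It is a diagonal entry of the fold matrix, analogous to the contracted tubes of \cite{GT}. The last term belongs to the boundary condition.

The family that we shall solve is
\begin{equation}
\mu=\frac{\pi\rho^2}{4},\qquad M=\frac{\lambda\rho}{2},\qquad \gamma=\lambda\Big(\eta+\frac\rho2\Big),
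\label{couplings}
\end{equation}
with arbitrary $\lambda>0$, $\rho>0$ and $\eta\ge0$.

\section{The contribution of a given fold configuration}

In this section $\tsp$ is closed and of any genus, $\Gamma$ and the cover numbers are fixed, and the couplings are arbitrary. Each vertex has a weight $w_v(h_v)$, invariant under conjugation by the group of its lowest face. At an auxiliary vertex $w_v(h)=\delta_{h,1}$. Leaving out the area factor, we want
$$Z_\Gamma=\sum_X\frac{\lambda^{-\chi(\Sigma)}}{|\Aut X|}\prod_v w_v(h_v).$$
For a fold between $(1,0)$ and $(2,1)$, a cusp acts as the transposition of $S_2$. Its eigenvalues $\pm1$ belong to the two Young diagrams with two boxes. This suggests labeling the regions by Young diagrams in general.

\subsection{The Sum over Gluings}

An irreducible representation of $G_{n,m}$ is a pair $A=(R,\bar R)$ of Young diagrams with $n$ and $m$ boxes. Put
$$\psi(A)=\frac{\dim R\,\dim\bar R}{n!\,m!},\qquad \Psi(A)=\lambda^{-(n+m)}\psi(A).$$
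Write $B\nearrow A$ if $A$ is obtained by adding one box to each diagram of $B$. The restriction of $A$ to the next smaller group is the sum of these $B$, each occurring once \cite{OV}. Let $\iota_{AB}:B\to A$ be the isometric embeddings given by Young's orthogonal basis.

For a chain $p=(A_0\nearrow\dots\nearrow A_k)$ let $I_p=\iota_{A_kA_{k-1}}\cdots\iota_{A_1A_0}$. The sum of $I_pI_p^\dagger$ over all chains ending at $A_k$ is the identity. The element
$$\hat w_v=\sum_h\lambda^{b(h)}w_v(h)\,h^{-1}$$
commutes with the group of the lowest face. By Schur's lemma, $I_p^\dagger\hat w_vI_{p'}$ vanishes unless $p$ and $p'$ begin at the same $A_0$, and it is then a scalar, which we call $\bra p|\hat w_v|p'\ket$.

For an edge $e$ and $B\nearrow A$ define the matrix $U^{AB}_e=A(g_e)\iota_{AB}$. On an auxiliary edge take $B=A$ and $\iota=1$. Since the $\iota$'s are intertwiners, $A_k(u)I_p$ is the ordered product $U_p$ of the matrices $U_e$ met between the lowest and the highest face. An auxiliary edge that is crossed backwards contributes $U_e^\dagger$. Likewise $A_k(u')I_{p'}=U'_{p'}$. Fourier inversion on the group of the highest face gives
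\begin{align}
\lambda^{b(h_v)}w_v(h_v)&=\sum_{A_k}\psi(A_k)\,\tr_{A_k}(\hat w_v\,u'^{-1}u)\nonumber\\
&=\sum_{p,p'}\psi(A_k)\,\bra p|\hat w_v|p'\ket\,\tr_{A_0}\big(U'^{\,\dagger}_{p'}U_p\big).
\label{fourier}
\end{align}

In (\ref{fourier}) every corner of a face at $v$ carries a representation and a matrix index. The counterclockwise circles around the two ends of an edge cross it in opposite directions. Each edge therefore appears once as $U_e$ and once as $U_e^\dagger$. Schur orthogonality, together with $\iota_{AB'}^\dagger\iota_{AB}=\delta_{BB'}$, gives
$$\sum_{g_e}(U^{AB}_e)_{ij}\overline{(U_e^{A'B'})_{i'j'}}=\psi(A)^{-1}\delta_{AA'}\delta_{BB'}\delta_{ii'}\delta_{jj'} .$$
After the sum over all $g_e$, the corners of a face carry the same representation and the same index. The sum over this index and the factor $1/|G_f|$ of (\ref{glue}) give $\psi$. Faces of the same region carry the same representation.

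We are left with a factor $\psi$ for each face, $\psi^{-1}$ for each edge and $\psi$ for each vertex, always evaluated on the highest adjacent face. By the definition of $\hat\chi$ and by (\ref{euler}),
\begin{equation}
Z_\Gamma=\sum_{\{A_F\}}\ \prod_F\Psi(A_F)^{\hat\chi(F)}\prod_v\bra p_v|\hat w_v|p'_v\ket .
\label{state}
\end{equation}
The sum is over labelings of the regions with $B\nearrow A$ across each arc, and $p_v,p_v'$ are the two chains of labels around $v$. When there are no folds, (\ref{state}) is the Frobenius formula for branched covers.

\subsection{The Spectrum of the Fold Matrix}

Give a spiral point of type $(r,\bar r)$ the weight $\eta_{r\bar r}\,ds$. The fold matrix of \cite{GSY}, with the powers of $\lambda$ included, is then the regular representation of
$$\sum_{(r,\bar r)\ne(0,0)}\eta_{r\bar r}\,\lambda^{r+\bar r}\,\Lambda_r\otimes\Lambda_{\bar r}.$$
Here $\Lambda_0=1$, and $\Lambda_r$ is the sum of the $(r+1)$-cycles of $S_{n+1}$ that move $n+1$. In the second factor $n$ is replaced by $m$.

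For $r\ge1$, $\Lambda_r$ is the sum of all $(r+1)$-cycles of $S_{n+1}$ minus the sum of those of $S_n$. Each of these sums is central in its own group. The sum of all $k$-cycles acts on a diagram $R$ with $a$ rows as the number \cite{Mac}
$$f_k(R)=\frac1k\sum_{i=1}^a l_i(l_i-1)\cdots(l_i-k+1)\prod_{j\ne i}\Big(1-\frac{k}{l_i-l_j}\Big),\qquad l_i=R_i+a-i .$$
The eigenvalues of the fold matrix are therefore labeled by the pairs $B=(R,\bar R)\nearrow A=(R',\bar R')$:
\begin{equation}
\alpha(A/B)=\sum_{(r,\bar r)\ne(0,0)}\eta_{r\bar r}\,\lambda^{r+\bar r}\kappa_r\bar\kappa_{\bar r},\qquad
\kappa_r=f_{r+1}(R')-f_{r+1}(R).
\label{eigen}
\end{equation}
Here $\kappa_0=1$, and $\bar\kappa$ is defined in the same way from $\bar R$ and $\bar R'$. The multiplicity is $\dim A\,\dim B$.

Let $c$ and $\bar c$ be the contents (column minus row) of the two added boxes. Then $\kappa_1=c$ and $\kappa_2=c^2-n$. If only cusps are allowed, with weight $\eta$, then $\alpha=\lambda\eta(c+\bar c)$. This is the case solved in Appendix B of \cite{GSY}.

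\subsection{The Feynman Rules in Closed Form}

At a vertex of order 2 we need the matrix element of $\sigma$ between the chains $R\subset R_1\subset R_2$ and $R\subset R_1'\subset R_2$. Let $\Delta$ be the content of $R_2/R_1$ minus that of $R_1/R$. By Young's orthogonal form \cite{OV} this element is
$$Y=1/\Delta\quad(R_1=R_1'),\qquad Y=\sqrt{1-1/\Delta^2}\quad(R_1\neq R_1').$$
Let $\bar Y$ be the corresponding element of $\bar\sigma$. Vertices of orders 0 and 1 do not change $\hat\chi$, so the sums over their numbers and positions exponentiate. The rules become:
\begin{enumerate}
\item {\em Labels.} Sum over a pair of Young diagrams in each region, with $B\nearrow A$ across each arc.
\item {\em Regions.} With weight $\lambda_{br}\,d^2y$ for a branch point, a region $F$ gives
$$\Psi(A)^{\hat\chi(F)}\exp\Big\{|F|\Big(-\mu(n+m)+\lambda\lambda_{br}\big(f_2(R)+f_2(\bar R)\big)\Big)\Big\}.$$
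\item {\em Propagators.} An arc of length $L$ gives $e^{L\alpha(A/B)}$.
\item {\em Quartic vertices.} With weight $1$ for a crossing and $\lambda_{qp}$ for a quartic point, the vertex is $Y\bar Y+\lambda\lambda_{qp}(Y+\bar Y)$.
\end{enumerate}
No permutations, branch cuts or restricted fold matrices remain. As a check, take one fold on the sphere between $(1,0)$ and $(2,1)$, with cusps only. Both regions have $\hat\chi=1$, and we get $\lambda^{-4}\cosh(\lambda\eta L)$ times the area factor, as found in \cite{GSY}.

\section{Summing over all fold configurations}

We return to (\ref{Zdef}) with the couplings (\ref{couplings}). We shall construct a random polygonal map whose probability is its weight in (\ref{Zdef}) times an explicit constant. Since probabilities add up to one, this determines $Z$.

\subsection{Sweeping the Target Space}

Choose Cartesian coordinates $y=(t,x)$, and call $t$ the time. We build the map over the slices $t={\rm const}$, starting at the earliest point of $\tsp$. From this point the boundary is traversed forwards in time along its two branches. If $\tsp$ has an earliest side, we start at its end with smaller $x$ and run along that side first.

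At the starting point choose cover numbers $(n_0,m_0)$, with $n_0-m_0=d$, with probability
\begin{equation}
\pi(n_0,m_0)=\frac{1}{I_d(2/\lambda)}\,\frac{\lambda^{-(n_0+m_0)}}{n_0!\,m_0!},
\label{bessel}
\end{equation}
and label the sheets there. The folds move along straight lines, and the following events occur at random.
\begin{enumerate}
\item {\em Entry.} A fold starts along a line $\ell$ at its earliest point in $\tsp$. If the boundary passes there to the upper side of $\ell$, two new sheets appear, and the rate is $(\rho/\lambda)\,d\ell$. If it passes to the lower side, two existing sheets of opposite orientations are joined, and the rate is $\lambda\rho\,d\ell$ for each of the $nm$ pairs. We call these upward and downward entries.
\item {\em Birth.} Two folds start from a corner at the intersection of two lines $\ell,\ell'$, with the upper side between them. The corner is plain, or is a cusp on one of the $n+m$ sheets present. Each of these $1+n+m$ choices has the rate $\rho^2\,d\ell\,d\ell'$ per unordered pair of lines.
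\item {\em Turn.} A fold bends towards its upper side onto a line $\ell$, and continues forwards in time. The corner is plain or is one of $n+m$ cusps. Each choice has the rate $\lambda\rho\,d\ell$.
\item {\em Cusp.} A fold passes through a cusp without bending. Each of the $n+m$ choices has the rate $\lambda\eta\,ds$.
\end{enumerate}

A fold that reaches $\partial\tsp$ ends there. When two folds collide, there are three cases, according to the number of sheets that they share just before the collision.
\begin{itemize}
\item If they share none, they lie on locally disjoint pieces of the world-sheet, and they cross.
\item If they share one, they form a pleat, and they end at a corner which is a cusp.
\item If they share two, they form a flattened tube, and they end at a plain corner.
\end{itemize}
We call the last two cases {\em deaths}. A shared sheet lies between the two folds and on the upper side of both, so the corner is of the allowed kind. In each case the stated outcome is the {\em only} one allowed in a polygonal map. This is because a crossing, a cusp and a plain corner have zero, one and two shared sheets respectively, and all the other sheets must continue without branching. Collisions therefore have probability one.

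In Appendix A we show that the number of events is finite with probability one. Degenerate positions of the lines have measure zero, both here and in (\ref{Zdef}).

Every polygonal map is produced in this way, since at a corner the two segments lie both in the future, both in the past, or one in each. At any stage, a component of the world-sheet without folds is one of the sheets labeled at the start. The labeled map thus has no automorphisms, and different choices at an event give different labeled maps. It follows that a map $X$ comes from exactly $n_0!\,m_0!/|\Aut X|$ histories.

\subsection{The Probability of a Map}

The probability density of a history is the product of (\ref{bessel}), the rates of its events, and $e^{-W}$. Here $W$ is the total rate of all possible events, integrated over the sweep.

Suppose that there are $N_+$ upward entries, $N_-$ downward entries, $N_b$ births, $N_t$ turns, $N_d$ deaths and $q$ cusps inside segments. Each line is created once, so $K=N_++N_-+N_t+2N_b$. The product of the rates and of the power of $\lambda$ in (\ref{bessel}) is
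\begin{equation}
\rho^K\eta^q\,\lambda^{-(n_0+m_0)-N_++N_-+N_t+q}\,\prod d\ell_i\prod ds_j .
\label{rates}
\end{equation}

To identify this power of $\lambda$, follow the topology of the part of $\Sigma$ that has been built. It starts as $n_0+m_0$ discs. An upward entry or a plain birth adds a disc. A downward entry attaches a band, and a plain death caps a circle. Plain turns, crossings and exits leave the Euler number unchanged. A cusp has one preimage less than a plain point, so it lowers the Euler number by one. The number of cusps is $N_b+N_t+N_d-c_0+q$. Thus
\begin{align*}
\chi(\Sigma)&=n_0+m_0+N_+-N_-+N_b+N_d-(N_b+N_t+N_d-c_0+q)\\
&=n_0+m_0+N_+-N_--N_t-q+c_0 ,
\end{align*}
and the power of $\lambda$ in (\ref{rates}) is $c_0-\chi(\Sigma)$, as required by (\ref{Zdef}).

We turn to $W$. Let $\beta\in(-\pi/2,\pi/2)$ be the angle between a line and the time axis. With the upper side specified, the lines that meet an element $ds$ at an angle $\theta$ have measure $\frac12|\sin\theta|\,ds\,d\beta$. We need three integrals.

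The lines that enter through a boundary element, whose inward normal makes an angle $\vartheta$ with the time axis, have measure
$$\frac{ds}{2}\int_{-\pi/2}^{\pi/2}\max\big(\cos(\beta-\vartheta),0\big)\,d\beta=\frac{1+\cos\vartheta}{2}\,ds .$$
For a fold with direction $\beta$ and upper side at larger $x$, the time component of the normal is $\nu_t=-\sin\beta$. The lines onto which it can turn have measure
$$\frac{ds}{2}\int_\beta^{\pi/2}\sin(\beta'-\beta)\,d\beta'=\frac{1+\nu_t}{2}\,ds .$$
By reflection, the same formula holds if the upper side is at smaller $x$. Finally, the unordered pairs of lines that meet in $d^2y$ have measure
$$\frac{d^2y}{8}\iint|\sin(\beta-\beta')|\,d\beta\,d\beta'=\frac\pi4\,d^2y .$$
Adding the four kinds of events, we get
\begin{align}
W={}&\oint_{\partial\tsp}\Big(\frac\rho\lambda+\lambda\rho\,nm\Big)\frac{1+\cos\vartheta}{2}\,ds
+\frac{\pi\rho^2}{4}\int_\tsp(1+n+m)\,d^2y\nonumber\\
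&+\lambda\rho\int_\Gamma(1+n+m)\frac{1+\nu_t}{2}\,ds+\lambda\eta\int_\Gamma(n+m)\,ds .
\label{W}
\end{align}

This appears to depend on the direction of time. However, the jump of $nm$ across a fold is $(n+1)(m+1)-nm=1+n+m$, which is exactly the number of choices at a turn. The divergence theorem, applied to the piecewise constant function $nm$, gives
$$\oint_{\partial\tsp}nm\cos\vartheta\,ds+\int_\Gamma(1+n+m)\,\nu_t\,ds=0 .$$
Also $\oint\cos\vartheta\,ds=0$. All the direction dependent terms of (\ref{W}) cancel, and with the couplings (\ref{couplings}) the rest is
$$W=S[X]+\frac{\pi\rho^2}{4}|\tsp|+\frac{\rho}{2\lambda}|\partial\tsp| .$$

The number of histories converts $1/(n_0!\,m_0!)$ into $1/|\Aut X|$. A history determines unordered sets of lines and of cusps, which accounts for $1/(K!\,q!)$. The probability of $X$ is therefore its weight in (\ref{Zdef}) divided by
$$I_d(2/\lambda)\exp\Big(\frac{\pi\rho^2}{4}|\tsp|+\frac{\rho}{2\lambda}|\partial\tsp|\Big).$$
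The total probability is one. This proves (\ref{main}), and with it the convergence of (\ref{Zdef}).

\subsection{Infinite Volume and the Tachyon Correlator}

Let $P_\tsp$ be the normalized measure defined by (\ref{Zdef}). The sweep stopped at time $t_0$ is the sweep of $\tsp'=\tsp\cap\{t\le t_0\}$, so $P_\tsp$ restricts to $P_{\tsp'}$. The direction of time is arbitrary, and any convex polygon in $\tsp$ is reached by finitely many such cuts. The measures $P_\tsp$ are therefore consistent. By Kolmogorov's extension theorem they define a random folded map onto the whole plane, and it is invariant under Euclidean motions.

Any straight segment can be made the earliest side of a polygon. On that side $\cos\vartheta=1$, and only entries occur. Along every straight line the cover numbers are thus a Markov chain with distribution (\ref{bessel}), and with the rates per unit length
$$(n,m)\to(n+1,m+1):\ \ \rho/\lambda,\qquad (n,m)\to(n-1,m-1):\ \ \lambda\rho\,nm .$$
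These rates satisfy detailed balance. Introduce two oscillators with $a^\dagger a=n$ and $\bar a^\dagger\bar a=m$. After conjugation by $\sqrt\pi$, the generator of the chain is $-H$, where
\begin{equation}
H=Q^\dagger Q,\qquad Q=\sqrt{\lambda\rho}\;a\bar a-\sqrt{\rho/\lambda},
\label{ham}
\end{equation}
restricted to $n-m=d$. The ground state $|0\ket$ has components $\sqrt{\pi(n,m)}$.

The diagonal entries of $H$ grow like $nm$ and the others like $\sqrt{nm}$, so the spectrum $0=E_0<E_1\le\cdots$ is discrete. The nonzero eigenvalues are also eigenvalues of $QQ^\dagger=H+\lambda\rho(1+n+m)$. Hence
$$E_1\ge\lambda\rho\,(1+|d|).$$
The connected correlator of the number of sheets ${\cal N}=n+m$ is
$$\bra{\cal N}(y){\cal N}(0)\ket_c=\sum_{i\ge1}a_i\,e^{-E_i|y|},\qquad a_i=|\bra i|{\cal N}|0\ket|^2 .$$
Since $Q{\cal N}|0\ket=2\sqrt{\rho/\lambda}\,|0\ket$, we have $\sum_i a_iE_i=4\rho/\lambda$.

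The tachyon operator $T_P$ of \cite{GSY} is the Fourier transform of ${\cal N}$. Per unit area, and for momentum $P\ne0$, we obtain
\begin{equation}
\bra T_PT_{-P}\ket=\sum_{i\ge1}\frac{2\pi a_iE_i}{(P^2+E_i^2)^{3/2}}
\ \sim\ \frac{8\pi\rho}{\lambda|P|^3}\qquad(|P|\to\infty).
\label{tachyon}
\end{equation}

\subsection{Other Values of the Couplings}

The bulk term of (\ref{main}) does not depend on $d$. The entropy of the folds thus cancels the bare tension of the winding sheets. Now raise the tension to $\mu'>\mu$ and keep the other couplings fixed. The world-sheet area is at least $|d||\tsp|$. On the other hand, $\bra nm\ket=\lambda^{-2}$ and $nm\ge(1+|d|)\min(n,m)$. Jensen's inequality then gives
$$|d|\ \le\ -\frac{\log\big(Z(\mu')/Z(\mu)\big)}{(\mu'-\mu)|\tsp|}\ \le\ |d|+\frac{2}{\lambda^2(1+|d|)} .$$
The renormalized tension, defined as the bulk free energy per unit area and per winding at large $|d|$, is therefore exactly $\mu'-\pi\rho^2/4$.

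The contact term can be removed in perturbation theory. Put $\eta=\xi\rho$ in (\ref{couplings}), and expand (\ref{Zdef}) in powers of $\rho$. Only maps with $K+q\le j$ contribute to the coefficient of $\rho^j$. Their cover numbers differ from $(n_0,m_0)$ by at most $j$. The coefficient is thus a sum of polynomially bounded terms against the weights (\ref{bessel}). It converges absolutely and is a polynomial in $\xi$.

For $\xi\ge0$ the probability that $K+q>j$ is $O(\rho^{j+1})$. To see this, stop the sweep when $K+q$ first exceeds $j$, and bound the probability by the product of the rates. The coefficients of the expansion therefore agree with those of (\ref{main}) for all $\xi\ge0$, and hence for all $\xi$.

At $\xi=-\frac12$ we have $\gamma=0$. So (\ref{main}) also holds, to all orders in $\rho$ and exactly in $\lambda$, for a string whose bulk action is just the NG area plus a mass times the length of the folds. In that theory a cusp inside a segment has the negative weight $-\rho/2$, and we make no claim of absolute convergence.

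\section{Folds as projected adjoint Wilson lines}

We again take a closed target and a fixed $\Gamma$, now with vertices of order at most 2. Let $V=\mathbb C^N$, and let $T_{n,m}$ be the space of traceless tensors in $V^{\otimes n}\otimes V^{*\otimes m}$. For $N\ge n+m$ it decomposes under $U(N)\times G_{n,m}$ as \cite{Koike}
$$T_{n,m}=\bigoplus_A V_A\otimes A .$$
Here $V_A$ is the irreducible representation whose highest weight has positive part $R$ and negative part $\bar R$. Its quadratic Casimir is
$$C_2(A)=N(n+m)+2f_2(R)+2f_2(\bar R).$$
Put $\lambda=1/N$. The eigenvalue of the $\Omega$-point of \cite{GT} is $\Omega(A)=\dim V_A/\Psi(A)$.

In $YM_2$ with 't~Hooft coupling $2\mu$, each edge carries a Haar distributed unitary matrix. A face with holonomy $U_f$ has the weight \cite{Witten}
$$\sum_A\dim V_A\;e^{-\mu|f|C_2(A)/N}\,\tr_{V_A}U_f .$$
The exponential is that of rule 2 in section (4.3), with $\lambda_{br}=-2\mu$. Place a Wilson line in $V\otimes V^*$ on each arc of $\Gamma$, oriented along the boundary of its lower side. At a vertex of order 2, join the lines by $\hat w=\sigma\bar\sigma+\lambda\lambda_{qp}(\sigma+\bar\sigma)$, where $\sigma$ exchanges the two factors $V$ and $\bar\sigma$ the two factors $V^*$. Keep the terms in which each region $F$ carries $(n_F,m_F)$ boxes, and assume that $N\ge n_F+m_F$ for all $F$.

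To evaluate this, realize $V_A$ as the space of intertwiners $\varphi:A\to T_{n,m}$, with the inner product $\varphi^\dagger\varphi'=\bra\varphi,\varphi'\ket1_A$. Since $T_{n+1,m+1}\subset T_{n,m}\otimes V\otimes V^*$, the formula
$$J_{AB}\,\varphi=\varphi\circ\iota_{AB}$$
defines an isometric intertwiner $V_A\to V_B\otimes V\otimes V^*$ for $B\nearrow A$. By Pieri's rule these are all the components with $(n+1,m+1)$ boxes, and each occurs once. The Haar integral on a fold edge therefore gives $1/\dim V_A$, with $J_{AB}$ at one end and $J_{AB}^\dagger$ at the other. On an auxiliary edge the same holds with $J=1$.

Along a chain $p$ the intertwiners compose to $J_p\varphi=\varphi\circ I_p$. Since $\varphi$ commutes with permutations,
$$\hat w\,J_{p'}\varphi=\varphi\circ\hat w I_{p'}=\sum_p\bra p|\hat w|p'\ket\,J_p\varphi .$$
A vertex with highest label $A$ thus gives $\tr(J_p^\dagger\hat wJ_{p'})=\dim V_A\,\bra p|\hat w|p'\ket$. Collecting the factors of faces, edges and vertices, we find that the unnormalized expectation value is
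\begin{equation}
\sum_{\{A_F\}}\prod_F\big(\Omega(A_F)\Psi(A_F)\big)^{\hat\chi(F)}e^{-\mu|F|C_2(A_F)/N}\prod_v\bra p_v|\hat w_v|p'_v\ket .
\label{gauge}
\end{equation}

Term by term, and at finite $N$, this is the sum over folded maps (\ref{state}) with $\hat\chi(F)$ $\Omega$-points in each region. Conversely, inserting $\Omega^{-\hat\chi(F)}$, which is a function of the Casimirs, gives the pure sum over folded maps. For a single contractible fold with no sheets outside it, the $\Omega$-point turns $N^2$ into $N^2-1$.

The three discrepancies listed in \cite{GSY} can now be resolved. Take $N>2(n+m)$, and let $\Delta C_2$ be the jump of the Casimir across an adjoint line, starting from a side with $(n,m)$ boxes.
\begin{itemize}
\item {\em The ghost.} If the other side has $(n+1,m+1)$ boxes, then $\Delta C_2=2(N+c+\bar c)>N$. If it has $(n,m)$ boxes, then $|\Delta C_2|\le2\max(n,m)<N$. If it has $(n-1,m-1)$ boxes, then $\Delta C_2<-N$. A fold is thus an adjoint line with the local, gauge invariant projection $|\Delta C_2|>N$. The apparent ghost is the subtraction of the complementary part.
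\item {\em The cusp.} Let $E^a$ be the generators on the lower side, that is, the electric field, and let $T^a$ be the adjoint generators. Then $\Delta C_2=2E^aT^a+2N$, so the cusp operator is $c+\bar c=E^aT^a$. The cusps sum to an electric dipole coupling $\frac\eta N\int E^aT^a\,ds$ on the world-line.
\item {\em The quartic vertices.} The term $\sigma\bar\sigma$ is the free crossing of two Wilson lines. The terms $\sigma$ and $\bar\sigma$ join the four adjoint legs into a single trace. Quartic points are therefore a single-trace contact interaction with coupling $\lambda_{qp}/N$.
\end{itemize}

\section{Summary and open problems}

We have summed over the folds of a 2D string in the continuum, including all genera and all cover numbers. The result (\ref{main}) rests on two facts about generic maps. Two colliding folds have exactly one continuation, and the number of ways in which a fold can turn equals the jump of $nm$ across it. For a fixed fold configuration, (\ref{state}) and (\ref{eigen}) evaluate the Feynman rules of \cite{GSY} for all couplings, and (\ref{gauge}) identifies them with an observable of $YM_2$.

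The exact sum has a narrower scope than the last three formulas. It uses polygonal folds with convex corners, rather than the point particle measure proposed in \cite{GSY}, and we have not shown that the two measures lead to the same long distance physics. It requires the relations (\ref{couplings}), and without the contact term it is established only as a power series in $\rho$. The sweep needs a free boundary, so the full sum on a sphere or a torus remains open. We have not addressed unitarity. Note in this connection that the singularities of (\ref{tachyon}) are branch points rather than poles.

\section*{Appendix A : Finiteness of the sweep}

On a slice, let $\omega$ be the number of sheets at the end with smaller $x$, plus twice the number of folds whose upper side is at larger $x$. Then $n+m\le\omega$ everywhere on the slice. A birth or an upward entry raises $\omega$ by 2. Downward entries, turns, cusps and crossings leave it unchanged, and deaths and exits do not raise it. Hence
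$$n+m\le\bar\omega\equiv n_0+m_0+2(N_++N_b),$$
where $N_+$ and $N_b$ count the events so far.

The events that raise $\bar\omega$ have a total rate of at most $(\rho/\lambda)\,ds+\mu(1+\bar\omega)\,d^2y$. Stop the sweep after any fixed number of events. Gronwall's inequality gives
$$\bra1+\bar\omega\ket\le\big(1+\bra n_0+m_0\ket+2\rho|\partial\tsp|/\lambda\big)\,e^{2\mu|\tsp|},$$
independently of that number. So $\bar\omega$ remains bounded with probability one.

Now stop the sweep when $\bar\omega$ exceeds a given $\omega_0$. Until then there are at most $\omega_0$ births, and the expected number of entries is at most $(\rho/\lambda+\lambda\rho\,\omega_0^2)|\partial\tsp|$. Each of these events starts one or two trajectories. A trajectory always turns to the same side, so it is the graph of a convex or concave function, and its length is at most $|\partial\tsp|$. The expected number of turns and cusps on it is at most $\lambda(\rho+\eta)(1+\omega_0)|\partial\tsp|$.

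The stopped sweep thus has finitely many random events with probability one. Letting $\omega_0\to\infty$ shows the same for the full sweep. Finitely many lines can produce only finitely many collisions and exits.

\section*{Appendix B : Direct calculation to second order}

We check (\ref{main}) through order $\rho^2$, at $\eta=0$, without using the sweep. Put ${\cal A}=|\tsp|$ and ${\cal L}=|\partial\tsp|$. Averages are taken with (\ref{bessel}), and we write $\zeta=\bra1+n+m\ket$. Shifting $n$ and $m$ by one gives
$$\bra nm\ket=\lambda^{-2},\qquad \bra(nm)^2\ket=\lambda^{-2}(\lambda^{-2}+\zeta).$$
Let $z_K$ be the contribution of the maps with $K$ segments to $Z/I_d(2/\lambda)$.

With no folds, expanding $e^{-S}$ gives
$$z_0=1-\frac{\rho{\cal L}}{2\lambda}+\rho^2\Big[\frac{{\cal L}^2}{8}(\lambda^{-2}+\zeta)-\frac{\pi{\cal A}}{4}(\zeta-1)\Big].$$

A single fold is a chord, and it adds one disc to the world-sheet. The integrals over $d\ell$ of $1$, of the length of the chord, and of the length of the boundary on its upper side are ${\cal L}$, $\pi{\cal A}$ and ${\cal L}^2/2$ respectively. Hence
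$$z_1=\frac{\rho{\cal L}}{\lambda}-\frac{\rho^2}{2}\Big[\lambda^{-2}{\cal L}^2+\zeta\Big(\pi{\cal A}+\frac{{\cal L}^2}{2}\Big)\Big].$$

Before the upper sides are chosen, the unordered pairs of lines that meet $\tsp$ have measure ${\cal L}^2/8$. Those that intersect inside $\tsp$ have measure $\pi{\cal A}/4$. For two disjoint chords, three choices of upper sides give $\lambda^{-2}$ each. The fourth, with the upper side between the chords, gives $\bra(n+1)(m+1)\ket=\lambda^{-2}+\zeta$. For intersecting lines, the four crossings give $\lambda^{-2}$ each and the four corners give $\zeta$ each. Hence
$$z_2=\rho^2\Big[\frac{{\cal L}^2}{8}(4\lambda^{-2}+\zeta)+\frac{3\pi{\cal A}}{4}\zeta\Big].$$

In the sum, $\zeta$ cancels:
$$z_0+z_1+z_2=1+\frac{\rho{\cal L}}{2\lambda}+\rho^2\Big[\frac{{\cal L}^2}{8\lambda^2}+\frac{\pi{\cal A}}{4}\Big]+O(\rho^3),$$
in agreement with (\ref{main}).

\end{document}
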